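# Entropy Search for Bayesian Optimization: Consistency and Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy search policies optimize a noisy function by sampling where the next observation says most about the optimum. They are widely used, but bounding their regret on a continuous domain has been an open problem. We prove that entropy search and its predictive, joint and max-value versions are consistent for every continuous nondegenerate Gaussian process prior. For a Matérn prior of smoothness $\nu$, in any dimension, the first three have expected simple regret $n^{-\max\{1/2,\,1-1/\nu\}}$ after $n$ samples, up to logarithmic factors. For the squared exponential prior the rate is $1/n$. We show that no policy does better, which determines the optimal rates. For max-value entropy search we prove the rate $n^{-1/6}$ up to logarithmic factors, without claiming that it is sharp.

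## 1 Introduction

We study the maximization of an unknown function on a continuous domain from noisy and costly evaluations. The function has a Gaussian process prior. A policy chooses $n$ sampling locations one at a time and then recommends a single point. It is judged by its expected simple regret, the mean gap between the maximum and the value at that point.

A leading family of policies samples where the mutual information between the next observation and the optimum is largest. Entropy search (ES; Villemonteix et al. 2009, Hennig and Schuler 2012) and its reformulation as predictive entropy search (PES; Hernández-Lobato et al. 2014) target the maximizer. Max-value entropy search (MES; Wang and Jegelka 2017) targets the maximum value. Joint entropy search (JES; Hvarfner et al. 2022, Tu et al. 2022) targets both.

Theory has lagged behind their use. Takeno (2026) lists regret guarantees for these policies as an open problem. The existing analyses of MES concern a variant driven by one posterior sample, which does not maximize mutual information (Wang and Jegelka 2017, Takeno et al. 2024). Bect et al. (2019) prove consistency of several other one-step look-ahead policies and leave their rates open.

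The first contribution of this paper is to prove consistency and convergence rates for all four policies, with no added exploration and no discretization. The second is a lower bound for arbitrary policies, which shows that ES, PES and JES are optimal up to logarithmic factors. The optimal exponent does not depend on the dimension and has a transition at $\nu=2$.

Our starting point is the consistency proof of Ding et al. (2019) for a knowledge gradient policy in selection with covariates. They first show that the acquisition value must become small along the run. They then control the posterior covariance in the norm of the prior's reproducing kernel Hilbert space (RKHS), whatever the design, and deduce that a small acquisition value rules out residual uncertainty. They consider neither entropy criteria nor rates. We make both steps quantitative, and apply the RKHS control to the covariance between the unknown function and functions of its maximizer.

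Three other lines of work are close to ours. Russo and Van Roy (2016, 2018) bound regret through an information ratio and the entropy of the optimal action, including for pure exploration. We borrow their comparison of information with shifts of the posterior mean. Their bound does not apply here, because the model is infinite-dimensional and the maximizer has infinite entropy. For Brownian motion, Wang et al. (2022) find the simple regret rate $n^{-1/2}$ up to logarithms, and Grill et al. (2018) count near-optimal points, as we do for Matérn fields. Finally, the exponent $1-1/\nu$ is that of Polyak and Tsybakov (1990) for smooth *strongly concave* functions. Our results show that multimodality costs only logarithmic factors on average over the prior.

Section 2 formulates the problem and states the upper bounds. Section 3 derives them from four propositions, Section 4 gives the lower bound, and Section 5 concludes. The remaining proofs are in the Appendix.

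## 2 Problem Formulation

Let $\mathcal X=[0,1]^d$, and let $\|\cdot\|_\infty$ be the supremum norm on $\mathcal X$. Sampling at $x_t\in\mathcal X$ returns $y_t=f(x_t)+\varepsilon_t$. The errors are i.i.d. $\mathcal N(0,\lambda)$ and independent of $f$, and $\lambda>0$ is known. Let $\mathscr F_t$ be generated by the first $t$ samples and any random seed of the policy. The location $x_{t+1}$ is $\mathscr F_t$-measurable. A subscript $t$ on $\mathbb E$, $\mathbb P$ or $\mathrm{Var}$ means conditioning on $\mathscr F_t$.

**Assumption 1.** $f$ is a centered Gaussian process on $\mathbb R^d$ with continuous paths and covariance $k$, and $\mathrm{Var}[f(x)-f(x')]>0$ for distinct $x,x'\in\mathcal X$.

The maximum $f^*$ over $\mathcal X$ is then attained at an a.s. unique point $X^*$ (Kim and Pollard 1990, Lemma 2.6). Let $\tau^2=\max_{\mathcal X}k(x,x)$, and let $\mathcal H$ be the RKHS of $k$. For rates we use the following stronger assumption.

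**Assumption 2.** One of the following holds.

- **(M)** $k(x,x')=\int e^{i\omega\cdot(x-x')}S(\omega)\,d\omega$, where $S$ is even and lies between two positive multiples of $(1+|\omega|^2)^{-\nu-d/2}$, for some $\nu>0$.
- **(SE)** $k(x,x')=\tau^2\exp(-|x-x'|^2/2\ell^2)$. In this case we set $\nu=\infty$.

**Remark 1.** Case (M) includes every Matérn covariance, with arbitrary length scales. There $\mathcal H$ is the Sobolev space $H^{\nu+d/2}(\mathbb R^d)$ with an equivalent norm.

Throughout, $n$ is sufficiently large and $L=\log n$. Positive constants $c,C$ may change from line to line. They depend only on $k$, $d$, $\lambda$ and the parameter $\theta$ introduced below.

### 2.1 Bayesian Updating Equations

Given $\mathscr F_t$, the process $f$ is Gaussian, with mean and covariance

$$\mu_t(x)=\sum_{i\le t}c_i(x)y_i,\qquad k_t(x,\cdot)=k(x,\cdot)-\sum_{i\le t}c_i(x)k(x_i,\cdot),\tag{1}$$

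where $c(x)=([k(x_i,x_j)]_{i,j}+\lambda I)^{-1}[k(x_i,x)]_i$. Put $\sigma_t^2(x)=k_t(x,x)$ and $G=f-\mu_t$.

Let $\mathcal H_t$ be the RKHS of $k_t$, with norm $\|\cdot\|_t$. Let $v\mapsto\xi_v$ be the linear isometry from $\mathcal H_t$ into $L^2(\mathbb P_t)$ that sends $k_t(x,\cdot)$ to $G(x)$. For a closed subspace $V$ with orthogonal projection $P_V$, put $G^V(x)=\xi_{P_Vk_t(x,\cdot)}$. The following standard facts are the form in which we use the design-free control of Ding et al. (2019, proof of Proposition 1).

**Lemma 1.** Under Assumption 1, the following hold for every design.

1. $\mathcal H_t=\mathcal H$ as sets, and $\|u\|_t^2=\|u\|_{\mathcal H}^2+\lambda^{-1}\sum_{i\le t}u(x_i)^2$.
2. If $\mathbb E_tZ^2\le1$, then $u=\mathbb E_t[ZG(\cdot)]$ satisfies $\|u\|_{\mathcal H}\le\|u\|_t\le1$ and $\langle u,v\rangle_t=\mathbb E_t[Z\xi_v]$.
3. The covariance of $G^V$ is dominated by $k$, and $\mathbb E_t\,p(G^V)^m\le\mathbb E\,p(f)^m$ for every continuous seminorm $p$ on $C(\mathcal X)$ and every $m\ge1$.

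The recommendation is $\hat x_t\in\arg\max_{\mathcal X}\mu_t$. Define

$$r_t=\mathbb E_tf^*-\mu_t(\hat x_t),\qquad R_n=\mathbb E\,r_n=\mathbb E[f^*-f(\hat x_n)].$$

The sequence $r_t$ is a supermartingale with $0\le r_t\le2\mathbb E_t\|f\|_\infty$. We also use the gap $\Delta_t(x)=\mathbb E_t[f^*-f(x)]$ and its posterior average

$$\rho_t=\mathbb E_t\Delta_t(X^*)=\mathbb E_tG(X^*)\ge r_t.$$

### 2.2 Entropy Search Policy

Let the target $T$ be $X^*$ (ES and PES), $(X^*,f^*)$ (JES), or $f^*$ (MES). With $\mathsf I_t$ denoting mutual information under $\mathbb P_t$, define

$$\alpha_t(x)=\mathsf I_t\big(T;\,f(x)+\varepsilon_{t+1}\big),\qquad\bar\alpha_t=\sup_{x\in\mathcal X}\alpha_t(x).$$

We allow inexact maximization. An *entropy search policy* is any policy such that, for a fixed $\theta\in(0,1]$ and all $t\geq 0$,

$$\alpha_t(x_{t+1})\ge\theta\bar\alpha_t-\frac1{t+1}.\tag{2}$$

**Theorem 1.** Under Assumption 1, every entropy search policy, with any of the three targets, satisfies $r_n\to0$ a.s. and $R_n\to0$.

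**Theorem 2.** Suppose Assumption 2 holds. Let $\kappa=7+2d/\nu$ in case (M) and $\kappa=3d+6$ in case (SE). Every entropy search policy satisfies:

1. if $T=X^*$ or $T=(X^*,f^*)$, then $R_n\le C(\log n)^\kappa\,n^{-\max\{1/2,\,1-1/\nu\}}$;
2. if $T=f^*$, then $R_n\le C(\log n)^\kappa\,n^{-1/6}$.

Up to logarithms, the best earlier bounds on $R_n$ that we know for these priors are $n^{-\nu/(2\nu+d)}$ in case (M) and $n^{-1/2}$ in case (SE). They concern other policies; see Takeno (2026) and the references there. Part 1 improves the exponent for every $\nu$ and $d$. For $\nu>2$ it also beats the rate $n^{-1/2}$ that corresponds to the high-probability cumulative regret bounds of Iwazaki (2025) and Takeno and Iwazaki (2026). For Matérn-5/2, for example, the rate is $n^{-3/5}$ in every dimension.

## 3 Convergence Rates

Regret and information are linked by the operator

$$A_tv=\mathbb E_t[v(X^*)G(\cdot)],\qquad v\in\mathcal H_t.$$

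Formally, it is the Hessian at zero of $v\mapsto\mathbb E_t\max(f+v)$, and $\rho_t$ is its trace. Write $a_t$ for its operator norm.

**Proposition 1.** Under Assumption 1, the following hold.

1. For every finite-dimensional $V\subset\mathcal H_t$, we have $\rho_t\le a_t\dim V+\mathbb E_tG^{V^\perp}(X^*)$.
2. If $T$ determines $X^*$, there is $u\in\mathcal H$ with $\|u\|_{\mathcal H}\le1$, $\|u\|_\infty\le C\bar\alpha_t^{1/2}$ and $\mathrm{Var}_t\,u(X^*)=a_t^2$. In particular, $a_t\le C\bar\alpha_t^{1/2}$.
3. If $T=f^*$, then $a_t\le C\bar\alpha_t^{1/6}$.

The next three propositions hold under Assumption 2, for an arbitrary policy. The first limits the information that can be collected about the optimum. In case (M) the limit is polylogarithmic, although the information about $f$ can grow polynomially.

**Proposition 2.** For each of the three targets, with probability at least $1-n^{-2}$,

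$$\sum_{t<n}\alpha_t(x_{t+1})\le CL^{\kappa_0},$$

where $\kappa_0=2$ in case (M) and $\kappa_0=d+1$ in case (SE).

The second says that $A_t$ has polylogarithmic effective rank.

**Proposition 3.** For every stopping time $N\le n$, with probability at least $1-Cn^{-2}$,

$$\rho_N\le Ka_N+1/n,$$

where $K=CL^{2+d/\nu}$ in case (M) and $K=CL^d$ in case (SE).

The third gives the gain from smoothness.

**Proposition 4.** Let $\nu>1$ and $\delta\in[n^{-1/2},1]$. Put $\Lambda=\delta^{1-1/\nu}$ in case (M) and $\Lambda=L^2\delta$ in case (SE). There is a random variable $\Theta\ge1$ with $\mathbb E\Theta\le CL$ such that, for all $t$ and all $u$ with $\|u\|_{\mathcal H}\le1$ and $\|u\|_\infty\le\delta$,

$$\mathrm{Var}_t\,u(X^*)\le C\Lambda^2(\rho_t+1/n)\,\mathbb E_t\Theta.$$

*Proof of Theorem 2.* By (2) and Proposition 2, with probability at least $1-n^{-2}$ some $t<n$ has $\bar\alpha_t\le CL^{\kappa_0}/n$. Let $N$ be the first such $t$, or $N=n$ if there is none. Optional stopping gives $R_n\le\mathbb Er_N$.

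The event that $N=n$ or that the bound of Proposition 3 fails has probability at most $Cn^{-2}$. By the Cauchy–Schwarz inequality, it contributes at most $C/n$ to $\mathbb Er_N$. We work on its complement and put $\delta=C(L^{\kappa_0}/n)^{1/2}$.

If $T=f^*$, Propositions 1 and 3 give $r_N\le CK\delta^{1/3}+1/n$, which proves part 2. Otherwise they give $r_N\le K\delta+1/n$, which proves part 1 for $\nu\le2$. For $\nu>2$, apply Proposition 4 to the function $u$ of Proposition 1:

$$\rho_N+\frac1n\le CK\Lambda\sqrt{(\rho_N+1/n)\,\mathbb E_N\Theta}+\frac2n.$$

Hence $\rho_N\le CK^2\Lambda^2\,\mathbb E_N\Theta+C/n$. Taking expectations gives $R_n\le CK^2\Lambda^2L+C/n$, which is the stated bound. ∎

## 4 Optimality

**Theorem 3.** Under Assumption 2, every policy and every $\mathscr F_n$-measurable recommendation $\hat x\in\mathcal X$ satisfy

$$\mathbb E[f^*-f(\hat x)]\ge\begin{cases}c\,n^{-1/2}/\log n,&0<\nu\le2,\\ c\,n^{-(1-1/\nu)},&2<\nu\le\infty.\end{cases}$$

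The proof isolates a component of $f$ with variance of order $1/n$, which $n$ samples cannot detect. Its slope at $\hat x$ creates a better point nearby. Together, Theorems 2 and 3 identify the optimal exponent for every $\nu$ and $d$.

## 5 Conclusions

Entropy search is consistent under very weak assumptions. When its target includes the maximizer, it attains the optimal Bayesian simple regret up to logarithmic factors, without knowing the budget.

The results concern the true mutual information, maximized in the sense of (2), under a correctly specified prior. They cover a numerical approximation only if it satisfies (2). We have not optimized the logarithmic factors, and the sharp rate of MES remains open.

## Appendix

A number is *dyadic* if it equals $2^{-j}$ for an integer $j\ge0$. For dyadic $h$, the *$h$-cells* are the closed cubes of side $h$ in the regular grid on $\mathcal X$. We use Dudley's entropy bound and the Borell–TIS inequality (Adler and Taylor 2007, Theorems 1.3.3 and 2.1.1).

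### A. Proof of Lemma 1

Equation (1) gives $k_t(x,x_i)=\lambda c_i(x)$. Therefore

$$\langle u,k_t(x,\cdot)\rangle_{\mathcal H}+\lambda^{-1}\sum_iu(x_i)k_t(x,x_i)=u(x),$$

which proves part 1. In part 2, $u$ is the Riesz representer of $v\mapsto\mathbb E_t[Z\xi_v]$, a functional of norm at most one.

For part 3, $k-k_t$ is positive semidefinite. So, for a fixed history, the prior is the law of $G$ plus an independent centered Gaussian process. Also $G^V$ is the conditional expectation of $G$ given $\{\xi_v:v\in V\}$. Apply Jensen's inequality twice. ∎

### B. Proof of Proposition 1

By Lemma 1, $\langle A_tv,w\rangle_t=\mathbb E_t[v(X^*)\xi_w]$. For a unit vector $v$, write $f=f^\perp+\xi_vv$, with $f^\perp$ independent of $\xi_v$. As a function of $\xi_v$, the maximum $f^*$ is convex and Lipschitz, with derivative $v(X^*)$ almost everywhere. Gaussian integration by parts gives

$$\langle A_tv,w\rangle_t=\mathbb E_t\big[f^*(\xi_v\xi_w-\langle v,w\rangle_t)\big].\tag{3}$$

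So $A_t$ is self-adjoint. It is positive semidefinite because $v(X^*)$ is nondecreasing in $\xi_v$. It is compact because any orthonormal basis $(v_j)$ satisfies

$$\sum_j\|A_tv_j\|_t^2\le\sum_j\mathbb E_tv_j(X^*)^2=\mathbb E_t\sigma_t^2(X^*)\le\tau^2.$$

*Part 1.* For an orthonormal basis $(v_j)$ of $V$, we have $\mathbb E_tG^V(X^*)=\sum_j\langle A_tv_j,v_j\rangle_t\le a_t\dim V$.

For the other parts we may assume $a_t>0$. Let $v$ be a unit eigenvector with eigenvalue $a_t$.

*Part 2.* Let $s^2=\mathrm{Var}_t\,v(X^*)$, which is positive because $A_tv\ne0$. Put $Z=(v(X^*)-\mathbb E_tv(X^*))/s$ and $u=\mathbb E_t[ZG]=a_tv/s$. Then $\|u\|_{\mathcal H}\le1$ and $\mathrm{Var}_t\,u(X^*)=a_t^2$.

A law with mean $m$ has divergence at least $(m-m_0)^2/(2s_0^2)$ from $\mathcal N(m_0,s_0^2)$, by the Donsker–Varadhan formula with linear test functions. Apply this to the law of the next observation given $X^*$, and average:

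$$\alpha_t(x)\ge\frac{\mathrm{Var}_t(\mathbb E_t[G(x)\mid X^*])}{2(\lambda+\tau^2)}\ge\frac{u(x)^2}{2(\lambda+\tau^2)}.$$

*Part 3.* Positivity of $A_t$ and (3) give

$$a_tv(x)^2\le\langle A_tk_t(x,\cdot),k_t(x,\cdot)\rangle_t=\mathrm{Cov}_t(f^*,G(x)^2).$$

Let $Y=G(x)+\varepsilon_{t+1}$ and $F=(f^*-\mathbb E_tf^*)Y^2$. Let $P$ be the joint law of $(f^*,Y)$ and $Q$ the product of its marginals. The covariance above equals $\mathbb E_PF-\mathbb E_QF$, which by Cauchy–Schwarz is at most

$$\Big(\int(\sqrt{dP}-\sqrt{dQ})^2\Big)^{1/2}\big(2\mathbb E_PF^2+2\mathbb E_QF^2\big)^{1/2}.$$

The integral is at most $\mathrm{KL}(P\|Q)=\alpha_t(x)$. The second factor is at most $C$, since $f^*-\mathbb E_tf^*$ is sub-Gaussian with parameter $\tau$. Thus $a_t\|v\|_\infty^2\le C\bar\alpha_t^{1/2}$. Finally, $a_t=\mathbb E_t[v(X^*)\xi_v]\le\|v\|_\infty$, so $a_t^3\le C\bar\alpha_t^{1/2}$. ∎

### C. Proof of Theorem 1

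Data processing gives

$$\alpha_t(x)\le\tfrac12\log(1+\sigma_t^2(x)/\lambda).\tag{4}$$

We use the accumulation argument of Ding et al. (2019). Fix $\epsilon>0$ and $m\ge1$. By compactness, infinitely many $x_{t+1}$ have $m$ predecessors $x_i$ with $k(x_i,x_i)-2k(x_i,x_{t+1})+k(x_{t+1},x_{t+1})\le\epsilon^2$. Comparing the posterior mean with the average of those $m$ observations gives $\sigma_t(x_{t+1})\le\epsilon+\sqrt{\lambda/m}$. By (2) and (4), $\liminf\bar\alpha_t=0$. By Proposition 1, $\liminf a_t=0$.

Choose a finite set $\mathcal Z\subset\mathcal X$ whose nearest-point map $z$ satisfies $\mathbb E\|f-f\circ z\|_\infty\le\epsilon$. Let $V$ be spanned by $k_t(x,\cdot)$, $x\in\mathcal Z$. Since $G^{V^\perp}$ vanishes on $\mathcal Z$, Lemma 1 and Proposition 1 give $r_t\le|\mathcal Z|a_t+\epsilon$. Hence $\liminf r_t=0$. As a nonnegative supermartingale bounded in $L^2$, $r_t$ converges a.s. and in mean. ∎

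### D. Proof of Proposition 2

In case (SE), the sum of the right side of (4) along any design of size $n$ is at most the maximum information gain. This is $O(L^{d+1})$ (Srinivas et al. 2010, Lemma 5.3 and Theorem 5).

For case (M), we first show that on a very small cell the kernel is nearly a polynomial, in the sense of the RKHS norm. Let $q=\lceil\nu+d/2\rceil$.

**Lemma 2.** For every $h$-cell and every $z$, there are a polynomial $p$ of degree at most $3q$ and a function $w\in\mathcal H$ such that $w=k(z,\cdot)-p$ on the cell and $\|w\|_{\mathcal H}\le Ch^{\nu/2}$.

*Proof.* Write $k(z,\cdot)=g_1+g_2$, where $g_1$ contains the frequencies $|\omega|\le h^{-1/2}$. Then $\|g_2\|_{\mathcal H}^2=\int_{|\omega|>h^{-1/2}}S\le Ch^\nu$, and $|\partial^\gamma g_1|\le\tau^2h^{-|\gamma|/2}$.

Let $p$ be the Taylor polynomial of $g_1$ of degree $3q$ at the center of the cell. Let $\chi$ be a smooth cutoff that equals one on the cell, is supported in the tripled cell, and has $|\partial^\gamma\chi|\le C_\gamma h^{-|\gamma|}$. All derivatives of $\chi(g_1-p)$ up to order $q$ are at most $Ch^{(3q+1)/2-q}\le Ch^{\nu/2}$. Take $w=g_2+\chi(g_1-p)$. ∎

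Fix $s<n$ and a history up to time $s$. Let $\mathcal D$ denote the data from time $s+1$ to time $n$. We claim that

$$\mathsf I_s((X^*,f^*);\mathcal D)\le C_1L.\tag{5}$$

*Step 1: local decomposition.* Take the largest dyadic $h\le n^{-5/\nu}$. For the $j$-th $h$-cell, let $U_j$ be the closed span of $k_s(z,\cdot)$ over $z$ in the cell. Put $\Gamma_j=G^{U_j}$ and $B_j=G-\Gamma_j$. These processes are independent, and $B_j$ vanishes on the cell.

With $\chi$ the cutoff of this cell, let $V_j=P_{U_j}\{\chi p:\deg p\le3q\}$. Its dimension is at most a constant $m_0$. In (1) we have $\sum_i|c_i(x)|\le n\tau^2/\lambda$, and Lemma 1 gives $\|\cdot\|_s\le C\sqrt n\,\|\cdot\|_{\mathcal H}$. Functions that agree on the cell have the same projection on $U_j$. Lemma 2 therefore shows that, for each $x\in\mathcal X$, the function $P_{U_j}k_s(x,\cdot)$ is within $Cn^{3/2}h^{\nu/2}\le C/n$ of $V_j$.

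So $\Gamma_j-G^{V_j}$ has pointwise standard deviation at most $C/n$. Its increments are dominated by those of $f$, which are Hölder in $L^2$. Dudley's bound, Borell–TIS and a union bound over the $h^{-d}$ cells give

$$\mathbb E_s\max_j\|\Gamma_j-G^{V_j}\|_\infty^2\le CL/n^2.$$

Expand $G^{V_j}$ in an orthonormal basis of $V_j$. The basis functions are bounded by $\tau$ and the coefficients are standard normal. Round each coefficient to the nearest point of $n^{-1}\mathbb Z\cap[-n,n]$, and call the result $\tilde\Gamma_j$. It is a function of $\Gamma_j$, takes at most $(2n^2+1)^{m_0}$ values, and satisfies

$$\mathbb E_s\max_j\|\Gamma_j-\tilde\Gamma_j\|_\infty^2\le CL/n^2.\tag{6}$$

*Step 2: counting information.* Let $J$ index the first cell containing $X^*$, and put $p_j=\mathbb P_s(J=j)$. On $\{J=j\}$, the pair $(X^*,f^*)$ is a function of $\Gamma_j$. By the chain rule,

$$\mathsf I_s((X^*,f^*);\mathcal D)\le\log h^{-d}+m_0\log(2n^2+1)+\sum_jp_j\,\mathsf I_s(\Gamma_j;\mathcal D\mid\tilde\Gamma_j,J=j).$$

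Let $P^g$ be the law of $\mathcal D$ when the objective is $g$. Then $\mathrm{KL}(P^g\|P^{g'})\le n\|g-g'\|_\infty^2/(2\lambda)$.

The $j$-th mutual information in the sum is at most the mean divergence of the law of $\mathcal D$ given $(\Gamma_j,J=j)$ from any reference law that depends only on $\tilde\Gamma_j$. Take as reference the mixture of $P^{\mu_s+\tilde\Gamma_j+b}$, with $b$ drawn from the $\mathbb P_s$-law of $B_j$. Adjoining $B_j$ to $\mathcal D$ can only increase the divergence. So the chain rule bounds the $j$-th mutual information by

$$\mathrm{KL}\big(P_{\Gamma_j,B_j\mid J=j}\,\big\|\,P_{\Gamma_j}\otimes P_{B_j}\big)+\frac n{2\lambda}\,\mathbb E_s\big[\|\Gamma_j-\tilde\Gamma_j\|_\infty^2\mid J=j\big].$$

By independence of $\Gamma_j$ and $B_j$, the first term equals $\log(1/p_j)$. Now $\sum_jp_j\log(1/p_j)\le\log h^{-d}\le CL$ and (6) prove (5).

*Step 3: the tail bound.* Since $T$ is a function of $(X^*,f^*)$, the chain rule and (5) give

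$$\mathbb E_s\sum_{t=s}^{n-1}\alpha_t(x_{t+1})\le C_1L\qquad\text{for every }s<n.$$

By (4), each summand is also at most $C_1L$. Split time into consecutive blocks, closing a block as soon as its sum exceeds $2C_1L$. Each block has sum at most $3C_1L$. By Markov's inequality, each new block is closed with conditional probability at most $1/2$. So the total exceeds $3jC_1L$ with probability at most $2^{-j}$. Take $j=\lceil2\log_2n\rceil$. ∎

### E. Proof of Proposition 3

*Case (SE).* Here $\mathrm{Var}\,\partial^\gamma f(0)\le\tau^2(2/\ell^2)^{|\gamma|}\gamma!$. With $m=\lceil L\rceil$, this gives

$$\sum_{|\gamma|>m}\frac{(\mathrm{Var}\,\partial^\gamma f(0))^{1/2}}{\gamma!}\le C4^{-m}\le\frac1n.\tag{7}$$

Let $V\subset\mathcal H_N$ be spanned by the representers of the derivatives at $0$ of order at most $m$. The Taylor series of $G^{V^\perp}$ has no terms of those orders, so $\mathbb E_N\|G^{V^\perp}\|_\infty\le1/n$ by (7) and Lemma 1. Since $\dim V\le CL^d$, Proposition 1 gives the claim.

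*Case (M).* We need two lemmas. Fix an integer $m>\nu$. Let $Q_h$ be tensor-product Lagrange interpolation of degree $m$ on each $h$-cell, at equally spaced nodes that include the vertices. It produces continuous piecewise polynomials, is bounded in $\|\cdot\|_\infty$ uniformly in $h$, and satisfies $Q_{h/2}Q_h=Q_h$.

**Lemma 3.** We have $\|u-Q_hu\|_\infty\le Ch^\nu\|u\|_{\mathcal H}$. Moreover, for $p\ge1$,

$$\big(\mathbb E\|f-Q_hf\|_\infty^p\big)^{1/p}\le Ch^\nu\sqrt{p+\log(1/h)}.$$

*Proof.* The interpolation error of $e^{i\omega\cdot x}$ is at most $C\min\{1,(h|\omega|)^{m+1}\}$. Integrating its square against $S$ gives $\mathrm{Var}[(f-Q_hf)(x)]\le Ch^{2\nu}$. This variance is the squared norm of the error functional on $\mathcal H$, which proves the first claim.

Next, $(Q_{h/2}-Q_h)f=Q_{h/2}(f-Q_hf)$ is bounded by $C$ times the largest of $Ch^{-d}$ Gaussian node errors. Its supremum therefore has $L^p$ norm at most $Ch^\nu\sqrt{p+\log(1/h)}$. Sum over $h,h/2,h/4,\dots$ ∎

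Let $M(h,\eta)$ be the number of $h$-cells that meet $\{x\in\mathcal X:f(x)\ge f^*-\eta\}$.

**Lemma 4.** There is $c_0>0$ such that the maximum $\bar M$ of $M(h,c_0h^\nu/\sqrt L)$ over dyadic $h\ge n^{-2/\nu}$ satisfies $\mathbb P(\bar M>CL)\le n^{-2-2d/\nu}$.

*Proof.* Fix $h$, and fix one of the $3^d$ classes of cells whose indices agree modulo 3. Let $\varphi_j$ be rescaled translates of a fixed smooth bump, equal to one on cell $j$ and supported in the interior of the tripled cell. Within the class the supports are disjoint. By Sobolev scaling,

$$\Big\|\sum_jb_j\varphi_j\Big\|_{\mathcal H}^2\le Ch^{-2\nu}\sum_jb_j^2.$$

Thus $k-\zeta^2\sum_j\varphi_j\otimes\varphi_j$ is positive semidefinite for $\zeta=c_0h^\nu$ and $c_0$ small. We may therefore realize $f=f_0+\zeta\sum_jZ_j\varphi_j$, with i.i.d. standard normal $Z_j$ independent of $f_0$. Condition on $f_0$. The cell maxima $F_j$ of $f$ are then independent normal variables with standard deviation $\zeta$.

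Put $\eta=\zeta/\sqrt L$ and $b=C_2L$, with $C_2$ large. We may assume that the class has more than $b$ cells. Choose $y$ with $\sum_j\mathbb P(F_j>y)=b$.

The cells with $y-\mathbb EF_j>\zeta\sqrt{4dL/\nu}$ contribute at most one to this sum, since there are at most $n^{2d/\nu}$ cells. The normal hazard rate at $z$ is at most $z_++1$. So every other cell has $\mathbb P(F_j>y+\eta)\ge c\,\mathbb P(F_j>y)$, with $c$ independent of $C_2$.

Consequently, some $F_j$ exceeds $y+\eta$ except with probability $e^{-c(b-1)}$. By Chernoff's bound, fewer than $2b$ of the $F_j$ exceed $y$ except with probability $e^{-b/3}$. When both events occur, fewer than $2b$ cells of the class have $F_j\ge f^*-\eta$. A union bound over the classes and the $O(L)$ values of $h$ completes the proof. ∎

We now prove the proposition. Since $\bar M\le n^{2d/\nu}$, Lemma 4 and Markov's inequality show that, with probability at least $1-Cn^{-2}$,

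$$\mathbb E_N\bar M\le CL\qquad\text{and}\qquad\mathbb E_N\|f\|_\infty\le n/2.$$

Fix such a history and drop the subscript on $\rho$ and $\Delta$. Then $0\le\Delta\le n$, and we may assume $\rho\ge1/n$.

Put $\eta_l=2^l\rho$, $\mathcal X_0=\{\Delta\le\rho\}$, and $\mathcal X_l=\{\eta_{l-1}<\Delta\le\eta_l\}$ for $l\ge1$. At most $CL$ of these sets are nonempty, and all sums below run over those. With $q_l=\mathbb P_N(X^*\in\mathcal X_l)$,

$$\sum_lq_l\eta_l\le3\rho,\qquad\sum_l\eta_l\le4n.\tag{8}$$

Use Lemmas 1 and 3 and Hölder's inequality with $p=L$, noting that $q^{1-1/L}\le e^2(q+n^{-2})$. For any closed subspace $U$, any event $E$ and any dyadic $h\ge n^{-2/\nu}$, we obtain

$$\mathbb E_N\big[1_E\|G^U-Q_hG^U\|_\infty\big]\le C_3h^\nu\sqrt L\,\big(\mathbb P_N(E)+n^{-2}\big).\tag{9}$$

Let $h_l$ be the largest dyadic number with $C_3h_l^\nu\sqrt L\le\eta_l/14$. For large $n$ it is at least $n^{-2/\nu}$. Let $V$ be spanned by the functions $k_N(z,\cdot)$, where $z$ ranges over the nodes of the $h_l$-cells that meet $\mathcal X_l$, for all $l$. Then $Q_{h_l}G^{V^\perp}=0$ on $\mathcal X_l$. So (8) and (9) give

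$$\mathbb E_NG^{V^\perp}(X^*)\le\frac1{14}\sum_l\eta_l(q_l+n^{-2})\le\frac{3\rho+4/n}{14}\le\frac\rho2.$$

Proposition 1 now yields $\rho\le2a_N\dim V$.

It remains to bound $\dim V$. For $x\in\mathcal X_l$, Markov's inequality gives $\mathbb P_N(f(x)\ge f^*-2\eta_l)\ge1/2$. So at most $2\mathbb E_NM(h_l,2\eta_l)$ of the $h_l$-cells meet $\mathcal X_l$.

Let $h_l'\geq h_l$ be the smallest dyadic number with $c_0(h_l')^\nu/\sqrt L\ge2\eta_l$, or $h_l'=1$ if there is none. The definitions give $(h_l'/h_l)^\nu\le CL$ and $M(h_l',2\eta_l)\le\bar M$. Hence $M(h_l,2\eta_l)\le CL^{d/\nu}\bar M$. Summing over $l$ gives $\dim V\le CL^{2+d/\nu}$. ∎

### F. Proof of Proposition 4

*Step 1: the spread of $X^*$.* Choose finitely many $\psi_i\in\mathcal H$ such that $|x-x'|\le CD(x,x')$ on $\mathcal X$, where $D(x,x')=\max_i|\psi_i(x)-\psi_i(x')|$. In case (M), take smooth compactly supported extensions of the coordinates. In case (SE), take $k(0,x)$ and its products with the coordinates.

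For $0<b\le1$, define

$$w_b=\sum_i\Big[\max_{\mathcal X}(f+b\psi_i)+\max_{\mathcal X}(f-b\psi_i)-2f^*\Big].$$

Each summand is nonnegative. Let $\xi_i\sim\mathcal N(0,s_i^2)$ be the Gaussian variable associated with $\psi_i$ under the prior, where $s_i=\|\psi_i\|_{\mathcal H}$. By the Cameron–Martin formula and Cauchy–Schwarz, the mean of the $i$-th summand is

$$2\,\mathbb E\big[f^*\big(e^{-b^2s_i^2/2}\cosh(b\xi_i)-1\big)\big]\le C\sqrt{\cosh(b^2s_i^2)-1}\le Cb^2.$$

Let $\Theta=1+\sum_bw_b/b^2$, the sum being over dyadic $b\ge1/n$. Then $\mathbb E\Theta\le CL$. Write $\Theta_t=\mathbb E_t\Theta$.

Evaluating one of the two maxima in each summand at $x$ and the other at $X^*$ gives $bD(x,X^*)\le f^*-f(x)+w_b$. Apply this to $x$ and to $\hat x_t$, and take posterior expectations. Since $\Delta_t(\hat x_t)\le\Delta_t(x)$,

$$bD(x,\hat x_t)\le2\Delta_t(x)+2b^2\Theta_t\qquad\text{for dyadic }b\ge1/n.$$

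Let $\eta=\Delta_t(x)+1/n$. If $\eta\Theta_t<1$, then $\sqrt{\eta/\Theta_t}\in[1/n,1]$. Taking the smallest dyadic $b$ that is at least this value gives $|x-\hat x_t|^2\le C\eta\Theta_t$. If $\eta\Theta_t\ge1$, the same bound is trivial. Integrating over the posterior law of $X^*$,

$$\mathbb E_t|X^*-\hat x_t|^2\le C(\rho_t+1/n)\Theta_t.\tag{10}$$

*Step 2: the regularity of $u$.* In case (M), take a dyadic $h$ with $h\le\delta^{1/\nu}<2h$, and write

$$u=Q_hu+\sum_{h'\le h}(Q_{h'/2}-Q_{h'})u.$$

A continuous piecewise polynomial $g$ of fixed degree on $h'$-cells has Lipschitz constant at most $C\|g\|_\infty/h'$. By Lemma 3, the Lipschitz constant of $u$ is at most $C\delta/h+C\sum_{h'\le h}(h')^{\nu-1}\le C\Lambda$. The claim follows from (10).

In case (SE), we have $|\partial^\gamma u(0)|^2\le\mathrm{Var}\,\partial^\gamma f(0)$. By (7), $u$ is uniformly within $1/n$ of its Taylor polynomial of degree $\lceil L\rceil$. By the Markov brothers' inequality, that polynomial has Lipschitz constant at most $CL^2(\delta+1/n)\le C\Lambda$. Apply (10) to the polynomial. The remainder adds at most $2/n^2\le2\Lambda^2/n$ to the variance bound. ∎

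### G. Proof of Theorem 3

Let $z$ be the center of $\mathcal X$, and let $\mathcal E$ be the set of points of $\mathcal X$ whose first coordinate lies outside $[1/4,3/4]$. The law of $f$ has full support in $C(\mathcal X)$, because its spectral density is positive. Hence

$$p_0=\mathbb P\big(f(z)>1+\sup\nolimits_{\mathcal E}f\big)>0.$$

Fix $\epsilon>0$ with $\sqrt{\epsilon/(4\lambda)}\le p_0/16$.

*Step 1: a decomposition.* We write $f=f_0+f_1$, with independent centered stationary Gaussian components, so that $\mathrm{Var}f_1(0)\le\epsilon/n$ and $\mathbb E\|f_1\|_\infty\to0$ as $n\to\infty$. We also choose $g$, $B$ and $s_0\le1/4$ such that

$$\mathbb E\|\partial_1^2f_0\|_\infty\le\frac{p_0B}4,\qquad\frac g{4B}\le s_0,\qquad\mathrm{Var}[f_1(se_1)-f_1(-se_1)]\ge g^2s^2\quad(0<s\le s_0).\tag{11}$$

In case (M), let $f_1$ contain the frequencies $|\omega|>W$, where $W=Cn^{1/(2\nu)}$ and $C$ is large. Then $\mathrm{Var}f_1(0)\le\epsilon/n$, and Dudley's bound gives $\mathbb E\|f_1\|_\infty\to0$. The variance in (11) equals $4\int_{|\omega|>W}\sin^2(s\omega_1)S(\omega)\,d\omega$. Restricting the integral to $|\omega|\le2W$ shows that we may take $g=cW^{1-\nu}$ and $s_0=1/(2W)$.

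If $\nu>2$, then $f$ has $C^2$ paths and we may take $B=C$. If $\nu\le2$, then $\partial_1^2f_0$ has frequencies at most $W$ and variance at most $CW^{4-2\nu}\log W$. Dudley's bound then allows $B=CW^{2-\nu}\log W$.

In case (SE), let $f_0$ and $f_1$ have covariances $(1-\epsilon/(n\tau^2))k$ and $(\epsilon/(n\tau^2))k$. Take $g=c/\sqrt n$, $B=C$ and $s_0=1/4$.

In each case (11) holds for large $n$, and $g^2/B$ has the order claimed in the theorem.

*Step 2: a change of measure.* Let $P$ be the joint law of $f_0$, $f_1$ and the data. Let $Q$ be their law when the observations are generated from $f_0$ alone. Under $Q$, the process $f_1$ is independent of $f_0$, the design and $\hat x$. Thus

$$\mathrm{KL}(Q\|P)=\frac{n\,\mathrm{Var}f_1(0)}{2\lambda}\le\frac{\epsilon}{2\lambda}.$$

By Pinsker's inequality, the total variation distance between $P$ and $Q$ is at most $p_0/16$.

*Step 3: regret under $Q$.* For large $n$, the event

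$$\big\{f_0(z)\ge\tfrac12+\sup\nolimits_{\mathcal E}f_0,\ \ \|\partial_1^2f_0\|_\infty\le B\big\}$$

has probability at least $p_0/2$. On this event, condition on $f_0$ and $\hat x$.

If $\hat x\in\mathcal E$, then $f^*-f(\hat x)\ge\frac12+f_1(z)-f_1(\hat x)$. This is at least $1/2$ with probability at least $1/2$.

Otherwise, put $s=g/(4B)$ and $x^\pm=\hat x\pm se_1\in\mathcal X$. Then

$$f^*-f(\hat x)\ge\tfrac12|f(x^+)-f(x^-)|+\tfrac12\big[f(x^+)+f(x^-)-2f(\hat x)\big].$$

By stationarity, these first and second differences of $f_1$ are uncorrelated, hence independent. The second difference of $f_1$ is nonnegative with probability $1/2$, and that of $f_0$ is at least $-Bs^2$. By (11), $|f(x^+)-f(x^-)|\ge gs/2$ with probability at least $1/2$, whatever the contribution of $f_0$. So, with probability at least $1/4$,

$$f^*-f(\hat x)\ge\frac{gs}4-\frac{Bs^2}2=\frac{g^2}{32B}.$$

For large $n$, the regret is therefore at least $g^2/(32B)$ with $Q$-probability at least $p_0/8$. By Step 2, the same holds with $P$-probability at least $p_0/16$. Since the regret is nonnegative, the theorem follows. ∎
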